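# Finite Dimensional Representations of the Symmetry Algebra of the Generic Superintegrable System on the $n$-Sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the finite dimensional irreducible representations of the quadratic symmetry algebra of the generic quantum superintegrable system on the $n$-sphere, for every $n\ge2$ and all complex values of the parameters and the energy. No generator is assumed to be diagonalizable. There are two families. The first requires a quantized energy and contains the known models in terms of multivariable Racah polynomials. The second requires $n-1$ integer parameters and leaves the other three free. We construct all of these representations and determine their dimensions and equivalences. For fixed parameters and energy there are at most $2^{n+1}-n-2$ of them, and this bound is attained. The proof identifies the representations with weight spaces of modules over $\mathfrak{so}(2n+4)$.

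*Mathematics Subject Classification:* 81R12; 17B10; 33C80

## 1 Introduction

A quantum Hamiltonian in $n$ variables is superintegrable if it admits $2n-1$ algebraically independent differential symmetries. The symmetries act on each energy eigenspace, so the possible degeneracies are governed by the finite dimensional representations of the algebra they generate. The basic second order example is the generic system on the sphere $x_1^2+\dots+x_{n+1}^2=1$,

$$H=\sum_{i<j}(x_i\partial_j-x_j\partial_i)^2+\sum_{k=1}^{n+1}\frac{a_k}{x_k^2},\qquad a_k=\frac14-b_k^2 .$$

By its symmetry algebra $\mathcal A$ we mean the algebra generated by the operators

$$L_{ij}=(x_i\partial_j-x_j\partial_i)^2+\frac{a_ix_j^2}{x_i^2}+\frac{a_jx_i^2}{x_j^2}.$$

The Hamiltonian $H=\sum_{i<j}L_{ij}+\sum_k a_k$ is central in $\mathcal A$.

Kalnins, Miller and Post constructed families of irreducible representations of $\mathcal A$ from Wilson and Racah polynomials, in one variable for $n=2$ [2] and in two variables for $n=3$ [1]. They conjectured that Tratnik's polynomials in $n-1$ variables play the same role for all $n$. Iliev established this for the Racah case, and proved irreducibility under conditions on the parameters [3, 4]. Closely related results were obtained for the higher rank Racah algebra [5, 6], and defining relations were found in [7]. For $n=3$, representations on which two commuting generators are diagonal with simple joint spectrum were studied in [8]; see also [9].

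These papers treat particular classes of representations. To our knowledge a complete list was known only for $n=2$. It is due to Huang and Bockting-Conrad [10], who also showed that the generators need not be diagonalizable.

Here we obtain the complete list for every $n\ge 2$. Put $N=n+2$, write the energy as $E=\frac14(n-1)^2-b_N^2$, and set

$$b=(b_1,\dots,b_N),\qquad \mathcal A(b)=\mathcal A/(H-E).$$

By Schur's lemma, every finite dimensional irreducible representation of $\mathcal A$ factors through some $\mathcal A(b)$. For $c\in\mathbb C^N$ define

$$M(c)=\tfrac12(c_1+\dots+c_N-n),\qquad P(c)=\{i: c_i\text{ is a positive integer}\},$$

$$d(c)=\text{the coefficient of }z^{M(c)}\text{ in }\ \frac{\prod_{i\in P(c)}(1-z^{c_i})}{(1-z)^n},\tag{1.1}$$

with $d(c)=0$ unless $M(c)$ is a nonnegative integer. We call $M(c)$ the *level* of $c$. A *sign choice* for $b$ is a vector $c=(\pm b_1,\dots,\pm b_N)$, and $b$ is *resonant* if some sign choice has integer level. We call $c$ *admissible* if $|P(c)|<N$ and $d(c)\neq0$.

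Our result is the Theorem of Section 5.3. For resonant $b$, each admissible sign choice gives an irreducible representation of dimension $d(c)$. For nonresonant $b$, each set of $n-1$ nonzero integer entries of $b$ gives an irreducible representation whose dimension is the product of their moduli. There are no others, and we determine all coincidences in the list.

The method is to treat all integer shifts of the parameters at once. Parameter-changing operators generating $\mathfrak{so}(6)$ appear for the 2-sphere in [12]. Gaboriaud, Vinet, Vinet and Zhedanov [11] used Howe duality [13] to realize $\mathcal A$ as a commutant of the Cartan subalgebra of $\mathfrak{so}(2n+2)$. We use the same duality with one more pair of variables, so that the energy is shifted too. Fernando's theorem on weight modules [15] then allows us to move any finite dimensional irreducible representation to parameters at which it becomes one dimensional.

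## 2 The quantum superintegrable system on the $n$-sphere

### 2.1 A symmetric form of the algebra

Let $e,f,h$ be the standard basis of $\mathfrak{sl}_2$, and let $U_t$ be the quotient of $U(\mathfrak{sl}_2)$ by the relation $h^2+2ef+2fe=t^2-1$. It is spanned by the monomials $f^kh^l$ and $h^le^k$. Given commuting copies $e_i,f_i,h_i$ of $\mathfrak{sl}_2$, we write

$$\Omega_{ij}=h_ih_j+2e_if_j+2f_ie_j .$$

The diagonal group $G=SL_2$ acts locally finitely on the algebras below, so taking invariants is exact.

For $i<N$ the operators

$$e_i=\tfrac12\left(\partial_i^2+a_i/x_i^2\right),\qquad f_i=-\tfrac12x_i^2,\qquad h_i=-x_i\partial_i-\tfrac12\tag{2.1}$$

realize $U_{b_i}$. The realization is faithful, because the spanning monomials are distinguished by their homogeneity and their order. Expanding the products gives

$$L_{ij}=\tfrac12-2\Omega_{ij},\qquad C:=\sum_{i,j<N}\Omega_{ij}=\tfrac14(n-1)^2-1-H .$$

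These operators involve only the angular variables, so nothing is lost by restricting them to the sphere.

Let $B'=U_{b_1}\otimes\dots\otimes U_{b_{N-1}}$. The invariant algebra $B'^G$ is generated by the $\Omega_{ij}$ [7]. (Invariants of vectors in $\mathbb C^3$ are generated by scalar and triple products, and the triple products are multiples of the commutators $[\Omega_{ij},\Omega_{jk}]$.) Thus $\mathcal A=B'^G$.

Now let $B=B'\otimes U_{b_N}$. From here on $e,f,h$ denote the sums over all $N$ factors, and $\mathfrak s$ denotes their span. By the Poincaré–Birkhoff–Witt theorem, the quotient of $B'\otimes U(\mathfrak{sl}_2)$ by the left ideal generated by $\mathfrak s$ is $B'$. On this quotient the Casimir element of the last factor acts as right multiplication by $C$. Hence $B/B\mathfrak s=B'/B'(H-E)$, and

$$\mathcal A(b)=B^G/(B\mathfrak s)^G.\tag{2.2}$$

This description is symmetric in the $N$ indices and depends only on the squares $b_i^2$. In $\mathcal A(b)$ we have

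$$\Omega_{ii}=b_i^2-1,\qquad \sum_{j=1}^N\Omega_{ij}=0\qquad(1\le i\le N).\tag{2.3}$$

### 2.2 Parameter-changing operators

Let $W$ be the algebra of polynomial differential operators in $u_1,v_1,\dots,u_N,v_N$, with

$$e_i=u_i\partial_{v_i},\qquad f_i=v_i\partial_{u_i},\qquad h_i=u_i\partial_{u_i}-v_i\partial_{v_i}.$$

By the first fundamental theorem for $SL_2$, the algebra $W^G$ is generated by

$$\Delta_{ij}=u_iv_j-u_jv_i,\qquad D_{ij}=\partial_{u_i}\partial_{v_j}-\partial_{u_j}\partial_{v_i},\qquad T_{ij}=u_i\partial_{u_j}+v_i\partial_{v_j}.$$

The operators $\Delta_{ij}$, $D_{ij}$, $T_{ij}+\delta_{ij}$ span a Lie algebra $\mathfrak g\cong\mathfrak{so}(2N)$ [13]. The $Z_i=T_{ii}+1$ span a Cartan subalgebra, and $\Omega_{ii}=Z_i^2-1$. For $i\ne j$ the operators $\Delta_{ij}$, $D_{ij}$, $T_{ij}$ have roots $\epsilon_i+\epsilon_j$, $-\epsilon_i-\epsilon_j$, $\epsilon_i-\epsilon_j$. The root lattice $\Lambda$ consists of the integer vectors with even sum, so resonance is unchanged by translation by $\Lambda$.

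Define

$$\mathcal U=W^G/(W\mathfrak s)^G .$$

This is a $\Lambda$-graded quotient of $U(\mathfrak g)$. Such quotients are studied in connection with the Joseph ideal in [14], but we need only elementary properties.

The commutant of the $Z_i$ in $W$ is generated by the $e_i,f_i,h_i,Z_i$. Its quotient by the relations $Z_i=b_i$ is $B$, since $U_{b_i}$ acts faithfully on the span of the functions $u_i^{b_i-1-k}v_i^k$, $k\in\mathbb Z$. Dividing by the left ideal generated by $\mathfrak s$ and taking invariants, we obtain from (2.2)

$$\mathcal U_0/(Z_1-b_1,\dots,Z_N-b_N)\cong\mathcal A(b),\qquad \Omega_{ij}\mapsto\Omega_{ij}.\tag{2.4}$$

We shall use three identities, verified in Appendix A. For distinct indices,

$$\Omega_{ij}=(Z_i-1)(Z_j-1)-2\Delta_{ij}D_{ij},\tag{2.5}$$

$$T_{ji}T_{ij}=Z_i(Z_j-1)-\Delta_{ij}D_{ij},\tag{2.6}$$

$$(Z_j-1)D_{pq}+T_{jp}D_{qj}+T_{jq}D_{jp}=0.\tag{2.7}$$

The appendix also gives, for each $\sigma\in\{\pm1\}^N$, an automorphism of $\mathcal U$ that preserves $\mathfrak g$, fixes every $\Omega_{ij}$, and sends $Z_i$ to $\sigma_iZ_i$.

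## 3 Review of weight modules

A weight module is a $\mathcal U$-module $\mathcal V=\bigoplus_\gamma\mathcal V_\gamma$ with $Z_i=\gamma_i$ on $\mathcal V_\gamma$. By (2.4), $\mathcal V_\gamma$ is a representation of $\mathcal A(\gamma)$. *Twisting* by $\sigma$ moves this representation, unchanged, to the weight $\sigma\gamma$. We need three known facts.

**(W1)** *The nonzero weight spaces of an irreducible weight module are irreducible. Each irreducible representation $V$ of $\mathcal A(\gamma)$ is the $\gamma$-weight space of a unique irreducible weight module $\widehat V$, and $\widehat V$ is a subquotient of every weight module $\mathcal V$ with $\mathcal V_\gamma\cong V$. If $V$ is finite dimensional, so are all weight spaces of $\widehat V$.*

The first assertion follows from $\mathcal U_0w=(\mathcal Uw)_\gamma$ for $w$ of weight $\gamma$. Next, $\mathcal U\otimes_{\mathcal U_0}V$ is generated by its $\gamma$-weight space, which is $V$. It therefore has a unique maximal submodule, the sum of all submodules that lack the weight $\gamma$. The quotient is $\widehat V$. If $\mathcal V_\gamma\cong V$, then $\mathcal U\mathcal V_\gamma$ is a nonzero quotient of the induced module and so maps onto $\widehat V$. Finally, each $U(\mathfrak g)_\mu$ is a finitely generated right $U(\mathfrak g)_0$-module, by Hilbert's finiteness theorem for the torus acting on the symmetric algebra of $\mathfrak g$.

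**(W2)** *Let $\Gamma$ be a set of weights of multiplicity one in $\mathcal V\neq0$. Suppose that every nonzero subquotient has a weight in $\Gamma$, and that each $\mathcal V_\gamma$, $\gamma\in\Gamma$, generates all the others. Then $\mathcal V$ is irreducible.*

Indeed, a nonzero submodule contains all of these weight spaces, so the quotient by it vanishes.

**(W3)** (Fernando [15]; see also [16, Section 1].) *Let $\mathcal V$ be an irreducible weight module with finite dimensional weight spaces over a complex simple Lie algebra. Then there is a parabolic subalgebra containing the Cartan subalgebra, whose nilradical annihilates a nonzero weight vector of $\mathcal V$, and whose Levi factor has only simple ideals of types $A$ and $C$.*

We apply (W3) to $\mathfrak g$, of type $D_N$ with $N\ge4$. After twisting and renumbering, the parabolic subalgebra contains the Borel subalgebra with simple roots

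$$\alpha_i=\epsilon_{i+1}-\epsilon_i\quad(i<N),\qquad \alpha_N=-\epsilon_{N-1}-\epsilon_N .$$

The last four form a diagram of type $D_4$, so the Levi factor omits one of them. Changing the last sign interchanges $\alpha_{N-1}$ and $\alpha_N$. We may therefore assume that it omits $\alpha_{N-3}$, $\alpha_{N-2}$ or $\alpha_N$. All three occur in

$$-\epsilon_j-\epsilon_l=(\alpha_j+\dots+\alpha_{N-2})+\alpha_N+(\alpha_l+\dots+\alpha_{N-1}),\qquad j\le N-3,\quad j<l,$$

so these roots belong to the nilradical. Thus some twist of $\mathcal V$ has a nonzero weight vector $w$ such that, for a set $K$ of $N-3=n-1$ indices,

$$D_{jl}w=0\qquad\text{for all }j\in K\text{ and all }l.\tag{3.1}$$

## 4 Construction of the models

Throughout, $K$ is a set of $N-3$ indices and $p,q,r$ are the remaining three. We write $\gamma_K=1$ if $\gamma_j=1$ for all $j\in K$, and we put $\mathbf 1=(1,\dots,1)$.

### 4.1 Two kinds of lowest vectors

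Call a nonzero vector $w$ of weight $\gamma$ *lowest* if all the $D_{ij}$ annihilate it. By (2.5) it spans a one dimensional representation $\chi(\gamma)$, in which

$$\Omega_{ij}=(\gamma_i-1)(\gamma_j-1)\qquad(i\neq j).\tag{4.1}$$

The relations (2.3) become $2(\gamma_i-1)M(\gamma)=0$ for all $i$. Hence the weight of a lowest vector satisfies

$$M(\gamma)=0\quad\text{or}\quad\gamma=\mathbf 1.\tag{4.2}$$

Since $M(\mathbf 1)=1$, the weight is resonant in both cases.

Call $w$ *$K$-lowest* if it satisfies (3.1). Then (2.7) gives $(\gamma_j-1)D_{pq}w=0$ for $j\in K$, and likewise for $D_{pr}$ and $D_{qr}$. Therefore

$$\text{a $K$-lowest vector is lowest or has }\gamma_K=1.\tag{4.3}$$

Suppose that $w$ is $K$-lowest and $\gamma_K=1$. By (2.5), $\Omega_{jl}w=0$ for $j\in K$ and all $l$. The relations (2.3) for $i=p,q,r$ can then be solved:

$$2\Omega_{pq}w=(\gamma_r^2-\gamma_p^2-\gamma_q^2+1)w,$$

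and similarly for the other two pairs. So $w$ spans a one dimensional representation $\chi_K(\gamma)$, which does not depend on the signs of $\gamma_p,\gamma_q,\gamma_r$. Substitution in (2.5) gives

$$4\Delta_{pq}D_{pq}w=\left((\gamma_p+\gamma_q-1)^2-\gamma_r^2\right)w.\tag{4.4}$$

If also $M(\gamma)=0$, then $\gamma_p+\gamma_q+\gamma_r=1$. The right side of (4.4) then vanishes for all three pairs, and $\chi_K(\gamma)=\chi(\gamma)$.

### 4.2 The simplex model

Let $X$ be a module over $B$ or $W$, and let $X[k]$ be its $h$-eigenspace with eigenvalue $k$. Define

$$\mathcal H(X)=\frac{\{(\phi,\psi)\in X[2]\oplus X[-2]:\ f\phi=e\psi\}}{\{(e\xi,f\xi):\ \xi\in X[0]\}}.$$

This is the relative Lie algebra cohomology $H^1(\mathfrak s,\mathbb Ch;X)$. The invariant subalgebra acts on it componentwise.

We claim that $(B\mathfrak s)^G$, respectively $(W\mathfrak s)^G$, acts by zero. This is a form of Wigner's lemma [17], and it can be checked directly. An element of this ideal has the form $\rho=h'h+2e'f+2f'e$, where $e',f',h'$ transform under $\mathfrak s$ as $e,f,h$ do. Using

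$$[e,f']=h'=-[f,e'],\qquad [e,e']=[f,f']=0,\qquad f\phi=e\psi,$$

we find $(\rho\phi,\rho\psi)=(e\xi,f\xi)$ with $\xi=2(e'\psi+f'\phi)$. Thus $\mathcal H(X)$ is a module over $\mathcal A(b)$, respectively $\mathcal U$.

Let $Y(t)$ be the irreducible $\mathfrak{sl}_2$-module with highest weight $t-1$. It has dimension $t$ if $t$ is a positive integer, and it is a Verma module otherwise. For $|P(c)|<N$ we define the *simplex model*

$$S(c)=\mathcal H(X),\qquad X=Y(c_1)\otimes\dots\otimes Y(c_N).$$

It is a representation of $\mathcal A(c)$.

At least one factor of $X$ is a Verma module. By considering the component of a vector that lies deepest in that factor, we see that $f$ is injective on $X$. The contravariant form on $X$ is nondegenerate and makes $e$ adjoint to $f$, so $e$ is surjective. Consequently

$$\dim S(c)=\dim X[-2]-2\dim X[0]+\dim X[2].$$

The highest weight of $X$ is $2M(c)-2$, and the dimensions of the successive weight spaces have generating function $\prod_{i\in P(c)}(1-z^{c_i})/(1-z)^N$. Hence

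$$\dim S(c)=d(c).\tag{4.5}$$

### 4.3 Irreducibility of the simplex model

Fix $c$ of integer level, and suppose that $P=P(c)$ has fewer than $N$ elements. Form the $W$-module $F=\bigotimes_iF_i$, where

$$F_i=\begin{cases}\mathbb C[u_i,v_i],& c_i=1,2,\dots,\\ u_i^{c_i}\,\mathbb C[u_i^{\pm1},v_i],& c_i\notin\mathbb Z,\\ \mathbb C[u_i^{\pm1},v_i]/\mathbb C[u_i,v_i],& c_i=0,-1,\dots.\end{cases}$$

The eigenspace $Z_i=t$ in $F_i$ is spanned by monomials $u_i^{t-1-k}v_i^k$. In the first two cases it is $Y(t)$, with $t\ge1$ in the first. In the third case $k\ge\max(0,t)$, and the eigenspace is $Y(-|t|)$.

For a weight $\gamma$ of $F$, let $\bar\gamma$ be obtained by replacing $\gamma_i$ by $-|\gamma_i|$ at the indices of the third kind. Then

$$\mathcal H(F)_\gamma=S(\bar\gamma),\qquad P(\bar\gamma)=P .$$

The difference $M(\gamma)-M(\bar\gamma)$ is a nonnegative integer, and it vanishes only if $\gamma=\bar\gamma$. By (4.5), all weights of $\mathcal H(F)$ therefore have nonnegative integer level. Those of level zero have multiplicity one and form the set

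$$\Gamma(c)=\{\gamma\in c+\mathbb Z^N:\ M(\gamma)=0,\ P(\gamma)=P\}.$$

Each $D_{ij}$ lowers the level by one, so the weight space at $\gamma\in\Gamma(c)$ is $\chi(\gamma)$.

If $|P|\le N-2$, put $\mathcal S(c)=\mathcal H(F)$. Then $\mathbf 1$ is not a weight of $\mathcal S(c)$, since $\bar{\mathbf 1}$ would have level $1-(N-|P|)<0$.

If $|P|=N-1$, the remaining entry $c_m$ is an integer. For $\gamma_m=0$ the series (1.1) is $1-z$ times a palindromic polynomial of degree $2M(\gamma)-1$, so $d(\gamma)=0$. The generators of $\mathcal U$ change $\gamma_m$ by at most one. Hence the weight spaces with $\gamma_m<0$ form a submodule, which we take as $\mathcal S(c)$. Again $\mathbf 1$ is not a weight. In both cases $\mathcal S(c)_c=S(c)$.

We now apply (W2). In a nonzero subquotient of $\mathcal S(c)$, a weight vector of minimal level is lowest. By (4.2) its weight lies in $\Gamma(c)$.

The set $\Gamma(c)$ is defined by a fixed sum and by bounds on the individual entries. Any two of its elements are therefore joined within it by steps $\gamma\mapsto\gamma+\epsilon_i-\epsilon_j$. Such a step preserves $P$, so $\gamma_i\neq0$ and $\gamma_j\ne1$. By (2.6), $T_{ji}T_{ij}$ acts on the $\gamma$-weight space as $\gamma_i(\gamma_j-1)\neq0$. Thus each weight space of level zero generates all the others.

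It follows that $\mathcal S(c)$ is zero or irreducible. By (W1), *$S(c)$ is irreducible for every admissible $c$.*

### 4.4 The rectangular model

Suppose that $b_j$ is a positive integer for every $j\in K$. Consider the functions

$$\Delta_{pq}^{\alpha}\Delta_{pr}^{\beta}\Delta_{qr}^{\delta}\prod_{j\in K}\Delta_{jp}^{k_j}\Delta_{jq}^{\,b_j-1-k_j},\qquad 0\le k_j<b_j,\tag{4.6}$$

where $\alpha,\beta,\delta$ are determined by requiring degree $b_i-1$ in $(u_i,v_i)$ for $i=p,q,r$. We call their span the *rectangular model* $R_K(b)$.

To see that this is a representation, let $\Phi=\Delta_{pq}^{\alpha}\Delta_{pr}^{\beta}\Delta_{qr}^{\delta}$ with the exponents belonging to $k=0$. Let $\mathcal R_K(b)$ be the subspace annihilated by $\mathfrak s$ in the $W$-module

$$\Phi\cdot\mathbb C[u,v]\left[(\Delta_{pq}\Delta_{pr}\Delta_{qr})^{-1}\right].$$

It is a weight module over $\mathcal U$. The invariant polynomials are generated by the $\Delta_{ij}$, and

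$$\Delta_{ij}\Delta_{pq}=\Delta_{ip}\Delta_{jq}-\Delta_{iq}\Delta_{jp}.$$

Moreover, $\Delta_{pq}$ and the $\Delta_{ip},\Delta_{iq}$ with $i\ne p,q$ are algebraically independent. So $\mathcal R_K(b)$ has a basis of monomials in these functions. The exponents of $\Delta_{jp},\Delta_{jq}$, $j\in K$, are arbitrary nonnegative integers, and $(\alpha,\beta,\delta)$ runs over a coset of $\mathbb Z^3$.

The roots $\epsilon_p+\epsilon_q$, $\epsilon_p+\epsilon_r$, $\epsilon_q+\epsilon_r$ are a basis for the part of $\Lambda$ supported on $p,q,r$. Hence the weights are exactly the $\gamma\in b+\Lambda$ with $\gamma_j\ge1$ for $j\in K$, and

$$\mathcal R_K(b)_\gamma=R_K(\gamma),\qquad\dim R_K(\gamma)=\prod_{j\in K}\gamma_j .$$

In $\mathcal R_K(b)$ and in its subquotients, every weight vector with $\gamma_K=1$ is $K$-lowest and spans $\chi_K(\gamma)$.

Now let $b$ be nonresonant, and apply (W2) to the weights with $\gamma_K=1$. In a nonzero subquotient, a weight vector minimizing $\sum_{j\in K}\gamma_j$ is $K$-lowest. It is not lowest, by (4.2), so $\gamma_K=1$ by (4.3).

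The right side of (4.4) never vanishes, since $\gamma_p+\gamma_q\pm\gamma_r=1$ would make $\gamma$ resonant. Thus $D_{pq}$ and $\Delta_{pq}$ are bijections between adjacent weight spaces with $\gamma_K=1$. The same holds for the other two pairs, so these weight spaces generate one another.

Hence *for nonresonant $b$, both $\mathcal R_K(b)$ and $R_K(b)$ are irreducible.* Since $\chi_K(\gamma)$ does not depend on the signs at $p,q,r$, the uniqueness in (W1) shows that neither does $R_K(b)$. When the $b_j$, $j\in K$, are arbitrary nonzero integers, we define $R_K(b)$ using their moduli.

## 5 Completion of the classification

### 5.1 Completeness of the two families

Let $V$ be a finite dimensional irreducible representation of $\mathcal A(b)$, and let $\mathcal V=\widehat V$. We may twist $\mathcal V$ freely, since this only replaces $b$ by a sign choice.

Say that $\mathcal V$ has *simplex type* if some twist has a weight $\gamma$ of level zero with weight space $\chi(\gamma)$. Level zero implies $|P(\gamma)|<N$. By (W1) that twist is then $\mathcal S(\gamma)$. It follows that $b$ is resonant and $V\cong S(c)$ for an admissible sign choice $c$.

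If some twist contains a lowest vector, then $\mathcal V$ has simplex type. Indeed, the weight space containing that vector is irreducible, so it equals $\chi(\gamma)$. By (4.2), either the level is zero or $\gamma=\mathbf 1$. In the latter case we change one sign. The weight $(1,\dots,1,-1)$ has level zero, and all the values (4.1) are zero for both weights.

In general, by (3.1), we may assume that $\mathcal V$ contains a $K$-lowest vector, of weight $\gamma$. If it is lowest, we are done. Otherwise $\gamma_K=1$ by (4.3), and $\mathcal V_\gamma=\chi_K(\gamma)$.

If $b$ is nonresonant, then (W1) and Section 4.4 give $\mathcal V\cong\mathcal R_K(\gamma)$. Hence the $b_j$, $j\in K$, are positive integers and $V\cong R_K(b)$.

If $b$ is resonant, then so is $\gamma$, and some sum $\pm\gamma_p\pm\gamma_q\pm\gamma_r$ is an odd integer. After twisting at $p,q,r$ we may assume that $\gamma_p+\gamma_q+\gamma_r$ is a positive odd integer. Then $M(\gamma)$ is a nonnegative integer. We still have $\mathcal V_\gamma=\chi_K(\gamma)$, so $\mathcal V$ is a subquotient of $\mathcal R_K(\gamma)$.

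Among the weights $\gamma'$ of $\mathcal V$ with $\gamma'_K=1$ and nonnegative level, choose one of minimal level. Its weight space is $\chi_K(\gamma')$ and is spanned by a $K$-lowest vector. If $M(\gamma')=0$, this weight space is $\chi(\gamma')$, by Section 4.1. If $M(\gamma')>0$, then minimality forces $D_{pq}$, $D_{pr}$, $D_{qr}$ to annihilate it, so the vector is lowest. Either way $\mathcal V$ has simplex type.

### 5.2 Equivalences

For an irreducible weight module, let $J$ be the set of indices $i$ such that $\gamma_i$ is a nonzero integer for every weight $\gamma$. This set is unchanged by twisting. By (W1) it is therefore an invariant of each nonzero weight space, regarded as a representation.

For $\mathcal R_K(b)$ we have $J=K$. Indeed, if $b_p$ is an integer, then $b-b_p(\epsilon_p+\epsilon_q)$ is a weight, and similarly for $q$ and $r$. So, for nonresonant $b$, rectangular models with different sets $K$ are inequivalent.

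Now let $c$ be admissible and $P=P(c)$. If $|P|=N-1$, then $J=\{1,\dots,N\}$ for $\mathcal S(c)$. If $|P|\le N-2$, then $J=P$. To see this, take $\gamma\in\Gamma(c)$, an index $i\notin P$ with $\gamma_i$ an integer, and a second index $l\notin P$. Then $\gamma-\gamma_i(\epsilon_i-\epsilon_l)$ lies in $\Gamma(c)$ and has $i$th entry zero.

Let $c'\neq c$ be another admissible sign choice. Write $c'=\sigma c$, where $\sigma_i=-1$ exactly on the set $I=\{i:c_i\neq c_i'\}$. Suppose that $S(c)\cong S(c')$. Comparing the sets $J$, we find that either $|P(c)|=|P(c')|=N-1$, or $P(c')=P$ and $|P|\le N-2$.

In the second case the entries indexed by $I$ are not integers. Also $M(\sigma\gamma)\ge0$ for every weight $\gamma$ of $\mathcal S(c)$, because $\sigma\gamma$ is a weight of $\mathcal S(c')$. Fix $t\in I$ and $\gamma\in\Gamma(c)$.

If there were an index $l\notin P\cup I$, then $\gamma+k(\epsilon_t-\epsilon_l)$ would lie in $\Gamma(c)$ for all integers $k\ge0$. Its image under $\sigma$ has level $M(\sigma\gamma)-k$, which is negative for large $k$. So $I$ is the complement of $P$. If $|I|\ge3$, then $|P|\le n-1$ and all coefficients of the series (1.1) are positive. Then $\gamma+2k\epsilon_t$ is a weight for all $k\ge0$, which gives the same contradiction. Hence $|I|=2$.

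Both remaining possibilities do give equivalences. By (W1), it suffices to find $\gamma\in\Gamma(c)$ with $\sigma\gamma\in\Gamma(c')$ and $\chi(\gamma)=\chi(\sigma\gamma)$.

- If $|P(c)|=|P(c')|=N-1$, take $\gamma$ equal to $1$ on $P(c)$ and to $-1$ at the other index.
- If the complement of $P$ is $I=\{t,t'\}$, with noninteger entries, take $\gamma$ equal to $1$ on $P$, with $\gamma_t=c_t$ and $\gamma_{t'}=-c_t$. This lies in $c+\mathbb Z^N$ because $c_t+c_{t'}$ is an integer.

In each case (4.1) gives the same values at $\gamma$ and $\sigma\gamma$. This last argument needs only that the levels are integers, and not that $c,c'$ are admissible.

### 5.3 The list of representations

Sections 4, 5.1 and 5.2 together prove the following.

**Theorem.** *Let $n\ge2$, $N=n+2$ and $b\in\mathbb C^N$.*

*(a) If $b$ is resonant, the finite dimensional irreducible representations of $\mathcal A(b)$ are exactly the simplex models $S(c)$, where $c$ is an admissible sign choice for $b$. The dimension of $S(c)$ is $d(c)$. For distinct admissible $c,c'$, we have $S(c)\cong S(c')$ if and only if one of the following holds:*

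- *$|P(c)|=|P(c')|=N-1$;*
- *$|P(c)|=N-2$, the two other entries of $c$ are not integers, and $c'$ is obtained from $c$ by changing the signs of these two entries.*

*(b) If $b$ is nonresonant, they are exactly the rectangular models $R_K(b)$, where $K$ is a set of $n-1$ indices at which $b$ has nonzero integer entries. These models are pairwise inequivalent, and $\dim R_K(b)=\prod_{j\in K}|b_j|$.*

The special Racah algebra $sR(n+1)$ is isomorphic to the centralizer of the diagonal $\mathfrak{sl}_2$ in $U(\mathfrak{sl}_2)^{\otimes(n+1)}$ [7]. By Schur's lemma and Section 2.1, the theorem also classifies its finite dimensional irreducible representations.

## 6 Spectra and degeneracies

### 6.1 Quantization of the energy

If at least $n-1$ entries of $b$ are nonzero integers, then (4.6) gives a finite dimensional representation, whether or not $b$ is resonant. Otherwise $|P(c)|\le n-2$ for every sign choice, so all coefficients in (1.1) are positive. In that case the theorem shows that a nonzero finite dimensional representation exists if and only if

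$$E=\tfrac14(n-1)^2-(2M+n\pm b_1\pm\dots\pm b_{n+1})^2$$

for some integer $M\ge0$ and some choice of signs. For $n=3$ the quantization was derived in [1] within a particular difference operator model. Here it follows from finite dimensionality alone, and the exceptions are determined exactly.

### 6.2 The bound states

Fix an integer $M\ge0$ and put $c=(-b_1,\dots,-b_{n+1},\,2M+n+b_1+\dots+b_{n+1})$, so that $M(c)=M$. Let $\mathcal E$ be the space of functions

$$\psi=g(x_1^2,\dots,x_{n+1}^2)\prod_{i<N} x_i^{b_i+1/2},\qquad\sum_{i<N}\left(\partial_i^2+a_i/x_i^2\right)\psi=0,$$

with $g$ a homogeneous polynomial of degree $M$. On this space $H=\frac14(n-1)^2-c_N^2$. For positive $b_i$ it is the space of bound states that underlies the Racah models of [1, 3, 4].

Assume only that no $c_i$ belongs to $\{1,\dots,M\}$. Then $|P(c)|<N$ and $d(c)=\binom{M+n-1}{n-1}$. Counting equations gives $\dim\mathcal E\ge d(c)$.

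Under (2.1), $x_i^{b_i+1/2}\mathbb C[x_i^2]$ is a Verma module, and it agrees with its quotient $Y(c_i)$ down to depth $M$. Let $y$ be a highest weight vector of $Y(c_N)$. Then $\psi\mapsto(0,\psi\otimes y)$ defines an $\mathcal A$-linear map $\mathcal E\to S(c)$.

This map is injective. A nonzero $\xi\in X[0]$ has the form $\sum_{k<M}\xi_k\otimes f_N^ky$. For the largest $k$ that occurs, $f\xi$ has the nonzero component $\xi_k\otimes f_N^{k+1}y$, so $f\xi\ne\psi\otimes y$.

Hence $\mathcal E\cong S(c)$ is irreducible. Unlike the hypotheses in [4], ours place no condition on intermediate partial sums of the parameters.

### 6.3 The number of representations

We show that $\mathcal A(b)$ has at most $2^{N-1}-N$ finite dimensional irreducible representations. For nonresonant $b$ there are at most $\binom N3\le2^{N-1}-N$.

Let $b$ be resonant. Since $M(c)+M(-c)=-n$, each pair $\{c,-c\}$ has at most one admissible member. If some $b_i$ is zero or is not an integer, at most $2^{N-1}$ distinct sign choices have integer level. There are then at most $2^{N-2}\le2^{N-1}-N$ representations.

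If all $b_i$ are nonzero integers, there are $2^{N-1}$ pairs. Consider the $N+1$ pairs containing a vector with at most one negative entry. Their admissible members have $|P|=N-1$ or $|P|=1$. Those with $|P|=N-1$ are all equivalent. At most one $c$ with $|P|=1$ is admissible, since its positive entry must exceed the sum of the moduli of the others. If there is one, then $S(-c)=0$, and by Section 5.2 all models with $|P|=N-1$ vanish. So these $N+1$ pairs contribute at most one representation, which proves the bound.

The bound is attained at $b=(n,\dots,n)$ for odd $n$ and at $b=(n,\dots,n,2n)$ for even $n$. Every signed sum is then an odd multiple of $n$, so each pair has a member of nonnegative integer level. If that member has $|P|<n$, all coefficients in (1.1) are positive. If it has $|P|=n$, the series is a polynomial with positive coefficients and degree at least $2M(c)$. This gives $2^{N-1}-N-1$ inequivalent representations with $2\le|P|\le N-2$. Finally, when only $c_N$ is negative, $d(c)$ is the multiplicity of $Y(b_N)$ in $Y(n)^{\otimes(n+1)}$, which is positive by the Clebsch–Gordan rule.

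For example, on the 3-sphere with $b=(3,3,3,3,3)$ there are exactly eleven representations. Ten have dimension one and one has dimension six.

### 6.4 The spectrum of $L_{13}$, $L_{24}$ in the rectangular model

Let $n=3$ and let $b_1,b_2$ be positive integers. Take $K=\{1,2\}$ and $(p,q,r)=(3,4,5)$. Then $R_K(b)$ has dimension $b_1b_2$ for all $b_3,b_4$ and *every* energy. For fixed $b_3,b_4$ it is irreducible outside a discrete set of energies.

Label the functions (4.6) by the exponents $k$ of $\Delta_{13}$ and $l$ of $\Delta_{24}$. Write such a function as $\phi=\Delta_{13}^kg$. From $[D_{13},\Delta_{13}]=Z_1+Z_3$ we obtain

$$\Delta_{13}D_{13}\phi=k(b_1+b_3-k-1)\phi+\Delta_{13}^{k+1}D_{13}g .$$

Since $D_{13}$ commutes with $\Delta_{24}$, the last term increases $k$ and does not decrease $l$. The same argument applies to the pair $2,4$. Thus $L_{13}$ and $L_{24}$ are simultaneously triangular, and by (2.5) their diagonal entries are

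$$-(2k-b_1-b_3+1)^2-\tfrac12+b_1^2+b_3^2,\qquad-(2l-b_2-b_4+1)^2-\tfrac12+b_2^2+b_4^2 .$$

Up to the signs of the $b_i$, these are the eigenvalues in the cylindrical basis of [1]. There the labels fill the triangle $k+l\le M$. Here they fill the rectangle $0\le k<b_1$, $0\le l<b_2$.

## 7 Conclusions and discussion

Every finite dimensional irreducible representation of the symmetry algebra is connected to a one dimensional representation by parameter-changing operators. The two families correspond to the subalgebras $\mathfrak{gl}(N)$ and $\mathfrak{so}(6)\cong\mathfrak{sl}(4)$ of $\mathfrak{so}(2N)$, which act on the layers of one dimensional weight spaces in Sections 4.3 and 4.4.

Formula (2.2) exhibits $\mathcal A(b)$ as a quantization of a hyperpolygon space, and $2^{N-1}-N$ is the number of components of the core of that space [18]. Counting finite dimensional irreducible representations of quantized quiver varieties is the subject of Etingof's conjecture [19]. The theorem gives an explicit count for this family of star-shaped quivers.

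We have not determined which models carry an inner product for which the $L_{ij}$ are self-adjoint. Nor have we computed the expansion coefficients between eigenbases of the rectangular models. Section 6.4 suggests that they are Tratnik polynomials with a rectangular truncation.

## A Identities for the parameter-changing operators

For $i\ne j$ put

$$\Pi=u_i\partial_{u_i}v_j\partial_{v_j}+v_i\partial_{v_i}u_j\partial_{u_j},\qquad\Sigma=e_if_j+f_ie_j .$$

Multiplying out gives

$$\Delta_{ij}D_{ij}=\Pi-\Sigma,\qquad h_ih_j=T_{ii}T_{jj}-2\Pi,\qquad T_{ji}T_{ij}=(T_{ii}+1)T_{jj}-\Pi+\Sigma .$$

These imply (2.5) and (2.6).

A determinant with a repeated row vanishes, so

$$\partial_{u_j}D_{pq}+\partial_{u_p}D_{qj}+\partial_{u_q}D_{jp}=0,$$

and the same holds with $v$ in place of $u$. Multiplying these two identities on the left by $u_j$ and $v_j$ and adding gives (2.7).

Finally, for a fixed $i$ the substitution

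$$u_i\mapsto\partial_{v_i},\qquad v_i\mapsto-\partial_{u_i},\qquad\partial_{u_i}\mapsto-v_i,\qquad\partial_{v_i}\mapsto u_i$$

preserves the canonical commutation relations and defines an involution of $W$. It fixes $e_i,f_i,h_i$ and sends

$$Z_i\mapsto-Z_i,\qquad \Delta_{ij}\mapsto T_{ji},\qquad D_{ij}\mapsto-T_{ij}\qquad(j\ne i).$$

Products of these involutions descend to the automorphisms of $\mathcal U$ used for twisting.
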